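\documentclass[12pt]{amsart}

\usepackage{amssymb}
\usepackage{enumerate}
\usepackage[centering,width=6in]{geometry}
\usepackage[colorlinks]{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}

\numberwithin{equation}{section}

\newcommand{\N}{\mathbb N}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Leb}{\mathcal L}
\newcommand{\D}{\mathcal D}

\title[Small fractional parts via cluster averaging]{Small fractional parts of sublacunary sequences via cluster averaging}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
The method of Peres and Schlag produces numbers $\theta$ with $\|n^2\theta\|\ge c/(n\log n)$ for all $n\ge2$, and gives an analogous bound along Furstenberg's sequence $2^a3^b$. Moshchevitin conjectured that neither bound is optimal, and raised the possibility that they become optimal when arbitrary shifts are allowed. We prove the conjecture and rule out this possibility. For every choice of shifts, the logarithmic factor can be replaced by its square root along any increasing integer sequence of polynomial growth, and by its $2/3$ power along Furstenberg's sequence. The numbers $\theta$ obtained form a set of Hausdorff dimension one.
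\end{abstract}

\maketitle

\section{Introduction and Main Results}

\subsection{Background}
Write $\|x\|$ for the distance from $x\in\R$ to the nearest integer. Given an increasing sequence $(a_n)_{n=1}^\infty$ of positive integers, how large can one keep $\|a_n\theta\|$ by a good choice of $\theta$? For $a_n=n$ the answer is of order $1/n$. It is attained by the {\bf badly approximable} numbers, that is, the numbers $\alpha$ with $\inf_{q\in\N}q\|q\alpha\|>0$.

For the squares, a case of a problem of Schmidt \cite{Sch77}, the answer is unknown. Zaharescu \cite{Zah95} proved that for every irrational $\theta$ and every $\varepsilon>0$, the inequality $\|n^2\theta\|<n^{-2/3+\varepsilon}$ has infinitely many solutions. Another basic example is {\bf Furstenberg's sequence}
\[ \Sigma_{2,3}=\{2^a3^b\colon a,b\ge0\}. \]
Furstenberg \cite{Fur67} showed that $\Sigma_{2,3}\,\theta$ is dense modulo one for every irrational $\theta$, and Bourgain, Lindenstrauss, Michel and Venkatesh \cite{BLMV09} made this effective for non-Liouville $\theta$.

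\medskip

In both examples the lower bounds come from a method that Peres and Schlag \cite{PS10} devised for lacunary sequences. It allows an arbitrary real sequence $(\eta_n)$ of {\bf shifts}. With this method Moshchevitin (see \cite{Mos09}, \cite[Section 1.5]{Mos12} and \cite[Section 2]{GM23}) showed that, whatever the shifts, each of the inequalities
\begin{gather}
\liminf_{n\to\infty}\ n\log n\,\|n^2\theta-\eta_n\|>0,\label{e:old1}\\
\liminf_{q\to\infty,\ q\in\Sigma_{2,3}}\ \log q\,\log\log q\,\|q\theta-\eta_q\|>0\label{e:old2}
\end{gather}
has a solution $\theta$. To our knowledge these are the best bounds available, even in the {\bf homogeneous} case where all the shifts vanish.

Two further applications are listed in \cite[Section 1.5]{Mos12}; see also \cite{BM11}. Let $\alpha$ be badly approximable, let $\zeta\in\R$, and let $u,v>0$ with $u+v=1$. Then each of
\begin{gather}
\liminf_{q\to\infty}\ q(\log q)^2\,\|q\alpha\|\,\|q\theta-\eta_q\|>0,\label{e:old3}\\
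\liminf_{q\to\infty}\ \max\bigl\{(q\log q)^u\|q\alpha-\zeta\|,\ (q\log q)^v\|q\theta-\eta_q\|\bigr\}>0\label{e:old4}
\end{gather}
has a solution $\theta$. The homogeneous cases of \eqref{e:old3} and \eqref{e:old4} were substantially improved by Badziahin \cite{Bad13} and by Badziahin, Pollington and Velani \cite{BPV11}, respectively. Their arguments rest on the geometry of rational points, which arbitrary shifts destroy. Moshchevitin \cite[Section 1.5]{Mos12} expected that the other two bounds could be improved as well.

\medskip

{\bf Moshchevitin's Conjecture:} In the homogeneous case, the orders of approximation in \eqref{e:old1} and \eqref{e:old2} are not optimal.

\medskip

He added that for arbitrary shifts some, or even all, of \eqref{e:old1}--\eqref{e:old4} might be optimal. He raised the same questions for lacunary sequences, which we do not treat here.

\subsection{Main Results}

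We prove the conjecture, and show that none of the four bounds is optimal for arbitrary shifts. Three of the improvements follow from one criterion, which needs no monotonicity or arithmetic hypothesis.

Let $\psi\colon\N\to[0,1/2]$. The inequality $\|q\theta-\eta_q\|<\psi(q)$ holds on a union of intervals of radius $\psi(q)/q$, and we sort the integers by this radius. For $k\ge1$, define the $k$-th {\bf cluster} of $\psi$ and its {\bf mass} by
\begin{equation}\label{e:cluster}
Q_k=\Bigl\{q\in\N\colon 2^{-k-1}<\frac{\psi(q)}{q}\le 2^{-k}\Bigr\},\qquad \sigma_k=\sum_{q\in Q_k}\psi(q).
\end{equation}

\begin{thm}\label{t:main}
There is an absolute constant $c>0$ with the following property. Suppose that $\psi\colon\N\to[0,1/2]$ satisfies
\[ \sigma_k\le \frac{c}{\sqrt k}\quad\text{for all }k\ge1. \]
Then for every real sequence $(\eta_q)$, the set
\[ \bigl\{\theta\in[0,1]\colon \|q\theta-\eta_q\|\ge\psi(q)\text{ for all }q\in\N\bigr\} \]
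has Hausdorff dimension one.
\end{thm}

For comparison, \eqref{e:old1}, \eqref{e:old3} and \eqref{e:old4} correspond to masses of order $1/k$. Our second result shows that the masses must be required to decay: a small constant bound on them is not enough.

\begin{thm}\label{t:cover}
There exist $\psi\colon\N\to[0,1/2]$ and a real sequence $(\eta_q)$ such that $\sigma_k\le 8/\log(k+1)$ for all $k\ge1$, and every $\theta\in[0,1]$ satisfies $\|q\theta-\eta_q\|<\psi(q)$ for infinitely many $q$.
\end{thm}

Theorem \ref{t:main} has the following consequences.

\begin{thm}\label{t:appl}
Let $(\eta_n)$ be any real sequence. Each of the following inequalities holds for a set of $\theta$ of Hausdorff dimension one.
\begin{enumerate}[\rm(i)]
\item For a given strictly increasing sequence $(a_n)$ of positive integers,
\[ \liminf_{n\to\infty}\ n\sqrt{\log a_n}\,\|a_n\theta-\eta_n\|>0. \]
\item For a given badly approximable $\alpha$,
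\[ \liminf_{q\to\infty}\ q(\log q)^{3/2}\,\|q\alpha\|\,\|q\theta-\eta_q\|>0. \]
\item For a given badly approximable $\alpha$, given $\zeta\in\R$ and given $u,v>0$ with $u+v=1$,
\[ \liminf_{q\to\infty}\ \max\Bigl\{\bigl(q\sqrt{\log q}\bigr)^u\|q\alpha-\zeta\|,\ \bigl(q\sqrt{\log q}\bigr)^v\|q\theta-\eta_q\|\Bigr\}>0. \]
\end{enumerate}
\end{thm}

In particular, there are numbers $\theta$ for which
\[ \inf_{n\ge2}\ n\sqrt{\log n}\,\|n^2\theta\|>0, \]
and the same holds for every higher power of $n$.

Furstenberg's sequence grows too quickly for Theorem \ref{t:main} to improve on \eqref{e:old2}. A local form of the argument does so, with a different exponent.

\begin{thm}\label{t:furst}
Let $\Sigma$ be the multiplicative semigroup generated by $d\ge2$ distinct primes, and let $(\eta_q)$ be any real sequence. Then the set of $\theta$ with
\[ \liminf_{q\to\infty,\ q\in\Sigma}\ (\log q)^{d-1}(\log\log q)^{2/3}\,\|q\theta-\eta_q\|>0 \]
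has Hausdorff dimension one.
\end{thm}

We do not claim that the exponents $1/2$ and $2/3$ are sharp. In particular, we have not been able to decide whether $\inf_n n\|n^2\theta\|>0$ for some $\theta$.

\medskip

The proofs bear some resemblance to the work of Feng, Lai and Xiong \cite{FLX24} on bi-Lipschitz embeddings of sequences into sets of positive measure. They cut a sequence into clusters, meet all the conditions in a cluster at once by averaging over a common translation, and choose the translations of different clusters separately. We average over a common translation in Lemma \ref{l:average}, and separate translations give Theorem \ref{t:cover}. The induction over nested dyadic sets is that of Peres and Schlag \cite{PS10}. Second moments have also been used to control a sieve in the theory of covering systems \cite{BBMST22}.

Here is why clusters help. The intervals attached to a single $q\in Q_k$ are evenly spread only at scales above $1/q$. To use this one may have to go back about $k$ generations in the construction, and so one can afford to lose only a proportion $1/k$ in each generation. The intervals of a whole cluster are evenly spread, in mean square, at a scale only $O(\sqrt k)$ generations back. Their discrepancy there is small enough to be negligible on any set of measure $2^{-\sqrt k}$, and losses of a small multiple of $1/\sqrt k$ per generation leave a set at least that large.

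\medskip

Section \ref{S-2} contains the general construction and the proof of Theorem \ref{t:main}. Theorems \ref{t:cover} and \ref{t:appl} are established in Section \ref{S-3}, and Theorem \ref{t:furst} in Section \ref{S-4}.

\section{The proof of Theorem \ref{t:main}}\label{S-2}

We write $\Leb$ for Lebesgue measure and $e(x)=e^{2\pi ix}$. A dyadic interval of generation $k$ is an interval $[j2^{-k},(j+1)2^{-k})\subset[0,1)$, and $\D_k$ denotes the family of all unions of such intervals.

The first two lemmas will be used again in Section \ref{S-4}, so we state them for an arbitrary sequence $(Q_k)_{k=1}^\infty$ of finite subsets of $\N$. Fix the shifts $(\eta_q)$ and put
\[ \tau_k=2^{-k}\sum_{q\in Q_k}q,\qquad U_k=\bigcup_{q\in Q_k}\bigl\{\theta\in\R\colon \|q\theta-\eta_q\|<q2^{-k}\bigr\}. \]
Let $B_k$ be the union of the dyadic intervals of generation $k$ that meet the open set $U_k$, and let
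\[ X=[0,1]\setminus\bigcup_{k=1}^\infty U_k. \]

We shall use the kernel
\[ K(x)=4\Bigl(\frac{\sin(\pi x/4)}{\pi x/4}\Bigr)^2,\qquad \widehat K(\xi)=\int_\R K(x)e(-\xi x)\,dx=16\max\{0,1-4|\xi|\}. \]
It is nonnegative, and $K\ge16/\pi^2>1$ on $[-2,2]$.

\begin{lem}\label{l:average}
Let $0\le h<k$ be integers. There is a trigonometric polynomial
\begin{equation}\label{e:R}
R(\theta)=\sum_{q\in Q_k}\ \sum_{0<|a|\le 2^h/q}c_{a,q}\,e(aq\theta),\qquad |c_{a,q}|\le 256\,q2^{-k},
\end{equation}
such that
\[ \Leb(A\cap B_k)\le 256\,\tau_k\Leb(A)+\int_A|R(\theta)|\,d\theta\quad\text{for all }A\in\D_h. \]
\end{lem}

\begin{proof}
Define
\[ F(\theta)=\sum_{q\in Q_k}\sum_{m\in\Z}K\Bigl(2^k\Bigl(\theta-\frac{m+\eta_q}{q}\Bigr)\Bigr). \]
Every point of $B_k$ lies within $2\cdot2^{-k}$ of some $(m+\eta_q)/q$ with $q\in Q_k$. Hence $F\ge1$ on $B_k$, and $F\ge0$ everywhere. By Poisson summation,
\[ F(\theta)=\sum_{q\in Q_k}q2^{-k}\sum_{a\in\Z}\widehat K(aq2^{-k})\,e\bigl(a(q\theta-\eta_q)\bigr). \]

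Now average over translations at scale $2^{-h}$, setting
\[ G(\theta)=\int_\R F(\theta+2^{-h}t)K(t)\,dt. \]
This multiplies the term with indices $(a,q)$ by $\widehat K(aq2^{-h})$. Since $0\le\widehat K\le\widehat K(0)=16$ and $\widehat K$ vanishes outside $[-1/4,1/4]$, we obtain $G=256\,\tau_k+R$ with $R$ as in \eqref{e:R}.

Let $I$ be a dyadic interval of generation $h$. For every $\theta\in I$,
\[ G(\theta)\ge\int_{-1}^1F(\theta+2^{-h}t)\,dt\ge 2^h\int_IF\ge 2^h\Leb(I\cap B_k). \]
Integrate over $\theta\in I$ and sum over the intervals $I\subset A$.
\end{proof}

Let $(\varepsilon_k)_{k=1}^\infty$ be a sequence in $(0,1/2]$. We call a chain
\[ [0,1)=E_0\supset E_1\supset\dots\supset E_{k-1} \]
{\bf admissible} if $E_i\in\D_i$ and $\Leb(E_i)\ge(1-\varepsilon_i)\Leb(E_{i-1})$ for $1\le i<k$. For such a chain and $0\le h\le l<k$, we have
\begin{equation}\label{e:retain}
\frac{\Leb(E_l)}{\Leb(E_h)}\ge\max\biggl\{1-\sum_{h<i\le l}\varepsilon_i,\ \exp\Bigl(-2\sum_{h<i\le l}\varepsilon_i\Bigr)\biggr\}.
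\end{equation}

\begin{lem}\label{l:nested}
Assume that $\varepsilon_k\to0$ and $\log(1/\varepsilon_k)=o(k)$. Suppose that for every $k\ge1$ and every admissible chain $E_0\supset\dots\supset E_{k-1}$,
\begin{equation}\label{e:goal}
\Leb(E_{k-1}\cap B_k)\le\frac{\varepsilon_k}{2}\,\Leb(E_{k-1}).
\end{equation}
Then $X$ has Hausdorff dimension one.
\end{lem}

\begin{proof}
Put $\pi_k=\prod_{i<k}(1-\varepsilon_i)$. The assumptions give $\varepsilon_k\pi_k=2^{-o(k)}$. Fix $s\in(0,1)$, and choose $\beta\in(0,1/2]$ such that
\[ 4\beta\,2^{-(1-s)k}\le\varepsilon_k\pi_k/2\quad\text{for all }k\ge1. \]
Suppose that $X$, which might be empty, has $s$-dimensional Hausdorff measure zero. Then it is covered by open intervals $I_j$ with $\sum_j\Leb(I_j)^s<\beta$. Each of them has length less than $1/2$.

At most $\beta2^{s(k+1)}$ of the $I_j$ have length in $(2^{-k-1},2^{-k}]$, and each of these meets at most two dyadic intervals of generation $k$. Let $B_k'$ be the union of the dyadic intervals that they meet. Then
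\begin{equation}\label{e:extra}
\Leb(B_k')\le4\beta\,2^{-(1-s)k}\le\varepsilon_k\pi_k/2.
\end{equation}

Define $E_0=[0,1)$ and $E_k=E_{k-1}\setminus(B_k\cup B_k')$. If $E_0\supset\dots\supset E_{k-1}$ is admissible, then $\Leb(E_{k-1})\ge\pi_k$, so \eqref{e:goal} and \eqref{e:extra} yield $\Leb(E_k)\ge(1-\varepsilon_k)\Leb(E_{k-1})$. By induction every $E_k$ is nonempty. Hence there is a point $\theta\in\bigcap_k\overline{E_k}$.

Each of the open sets $U_k$ and $I_j$ is disjoint from some set of the chain, and therefore from its closure. Thus $\theta$ belongs to $X$ but to no $I_j$, a contradiction. Since $s<1$ was arbitrary, the lemma follows.
\end{proof}

The mean square of $R$ is governed by a sum of greatest common divisors, of the kind studied by G\'al \cite{Gal49}. The next lemma is a crude form of the upper bound in Soundararajan's resonance method \cite{Sou08}. We include its short proof.

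\begin{lem}\label{l:gcd}
There is an absolute constant $C_0>0$ such that for all $k\ge1$ and all $Q\subset\{1,\dots,2^k\}$,
\[ \sum_{q,q'\in Q}\gcd(q,q')\le2^{C_0\sqrt k}\sum_{q\in Q}q. \]
\end{lem}

\begin{proof}
The left side is at most $2^k\sum_{q\in Q}q$, so we may assume that $k$ is large. Put $y=\sqrt k/\log k\ge2$. Let $g$ be the completely multiplicative function with $g(p)=1$ for primes $p\le2y$ and $g(p)=1/y$ for primes $p>2y$. By Mertens' estimate $\sum_{p\le2^k}1/p=O(\log k)$,
\[ S:=\sum_{a\le2^k}\frac1{a\,g(a)}\le\prod_{p\le2y}\Bigl(1-\frac1p\Bigr)^{-1}\prod_{2y<p\le2^k}\Bigl(1-\frac yp\Bigr)^{-1}\le e^{O(y\log k)}=e^{O(\sqrt k)}. \]
An integer $q\le2^k$ has $\omega(q)=O(k/\log k)$ distinct prime factors, each with exponent at most $k$. Hence
\[ \sum_{a\mid q}g(a)\le(k+1)^{2y}\Bigl(1-\frac1y\Bigr)^{-\omega(q)}\le e^{O(\sqrt k)}. \]

Let $N_m$ be the number of multiples of $m$ in $Q$. By the Cauchy--Schwarz inequality,
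\[ N_m^2\le S\sum_{a\colon ma\in Q}a\,g(a). \]
Therefore
\[ \sum_{q,q'\in Q}\gcd(q,q')\le\sum_{m\ge1}mN_m^2\le S\sum_{q\in Q}q\sum_{a\mid q}g(a)\le e^{O(\sqrt k)}\sum_{q\in Q}q.\qedhere \]
\end{proof}

With these three lemmas in hand, we turn to the theorem.

\begin{proof}[Proof of Theorem \ref{t:main}]
Set
\[ \gamma=\frac1{4(C_0+3)},\qquad \varepsilon_k=\frac{\gamma}{\sqrt k},\qquad c=\Bigl(\frac{\gamma}{4096}\Bigr)^2, \]
and let $Q_k$ be the clusters \eqref{e:cluster}. Every $q$ with $\psi(q)>0$ lies in some $Q_k$, and then
\[ \psi(q)\le q2^{-k}<2\psi(q)\le1. \]
It follows that $X$ is contained in the set in the theorem, that $Q_k\subset\{1,\dots,2^k\}$, and that $\tau_k\le2c/\sqrt k$. By Lemma \ref{l:nested} it suffices to verify \eqref{e:goal}.

Fix $k\ge1$ and an admissible chain $E_0\supset\dots\supset E_{k-1}$. Put
\[ J=\bigl\lceil(C_0+2)\sqrt k\,\bigr\rceil,\qquad h=\max\{k-J,0\}. \]
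We have
\[ \sum_{h<i<k}\varepsilon_i\le2\gamma(\sqrt k-\sqrt h)\le\frac{2\gamma J}{\sqrt k}\le\frac12\qquad\text{and}\qquad\sum_{1\le i\le h}\varepsilon_i\le2\gamma\sqrt k\le\frac{\sqrt k}{6}. \]
So by \eqref{e:retain},
\begin{equation}\label{e:Eh}
2^{-\sqrt k}\le\Leb(E_h)\le2\Leb(E_{k-1}).
\end{equation}

Let $R$ be given by Lemma \ref{l:average}. We claim that
\begin{equation}\label{e:L2}
\int_0^1|R|^2\le\frac{2^{18}c}{k}\,\Leb(E_h).
\end{equation}
If $h=0$, then $\widehat K(aq2^{-h})=0$ for all $a\ne0$, so the polynomial constructed in that lemma is zero. Suppose that $h=k-J>0$. Two integers $q,q'$ have at most $2^h\gcd(q,q')/(qq')$ common multiples in $[1,2^h]$. By Parseval's identity and Lemma \ref{l:gcd},
\begin{align*}
\int_0^1|R|^2&\le2\sum_{m=1}^{2^h}\Bigl(256\sum_{q\in Q_k,\ q\mid m}q2^{-k}\Bigr)^2\\
&\le2^{17}\,2^{h-2k}\sum_{q,q'\in Q_k}\gcd(q,q')\\
&\le2^{17}\,2^{C_0\sqrt k-J}\,\tau_k\le\frac{2^{18}c}{\sqrt k}\,2^{-2\sqrt k}.
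\end{align*}
Now \eqref{e:L2} follows from \eqref{e:Eh} and the inequality $2^{-\sqrt k}\le1/\sqrt k$.

Finally, apply Lemma \ref{l:average} with $A=E_h\supset E_{k-1}$. The Cauchy--Schwarz inequality, \eqref{e:L2} and \eqref{e:Eh} give
\[ \Leb(E_{k-1}\cap B_k)\le\frac{512c+512\sqrt c}{\sqrt k}\,\Leb(E_h)\le\frac{2048\sqrt c}{\sqrt k}\,\Leb(E_{k-1})=\frac{\varepsilon_k}{2}\,\Leb(E_{k-1}). \]
This is \eqref{e:goal}.
\end{proof}

\section{The proofs of Theorems \ref{t:cover} and \ref{t:appl}}\label{S-3}

For Theorem \ref{t:cover} we build a block of $L$ clusters, each of mass $2/L$, that covers a short interval. Every block receives its own translation, so that the short intervals together cover $[0,1]$.

\begin{proof}[Proof of Theorem \ref{t:cover}]
Consider all pairs $(L,z)$ with
\[ L\in\{4,8,16,\dots\},\qquad z\in\Bigl\{\frac{l}{L4^L}\colon l=0,1,\dots,L4^L-1\Bigr\}, \]
listed so that $L$ is nondecreasing. Attach an integer $m$ to each pair as follows. The first pair receives $m=4$, and if $(L,z)$ receives $m$, then the next pair receives $m+L$. Since $L4^L$ pairs have a given value of $L$, we always have
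\[ L\le m\le4+2L^24^L. \]

Fix a pair $(L,z)$ and its integer $m$. Write each integer $w\in[1,2^L)$ as $w=2^i+j$ with $0\le i<L$ and $0\le j<2^i$. For $q=2^m+w$ define
\[ \psi(q)=\frac{2^{1-i}}{L},\qquad\eta_q=wz+\frac{i+j2^{-i}}{L}. \]
These $q$ lie in $(2^m,2^{m+1})$, so different pairs use different integers. For all remaining $q$ put $\psi(q)=\eta_q=0$.

The integer $2^m+2^i+j$ belongs to the cluster with index
\[ k=m+i-1+\log_2L. \]
This index determines both the pair $(L,z)$ and $i$, so $\sigma_k=2/L$. Moreover $k+1\le32^L$, and hence $\sigma_k\le8/\log(k+1)$. All other clusters are empty.

Now let $\theta\in[0,1]$. For each $L$ choose a pair $(L,z)$ with $|\theta-z|\le1/(L4^L)$, and let $m$ be its integer. There are $0\le i<L$ and $0\le j<2^i$ such that the fractional part of $2^m\theta$ lies in
\[ \Bigl[\frac{i+j2^{-i}}{L},\ \frac{i+(j+1)2^{-i}}{L}\Bigr). \]
With $w=2^i+j$ and $q=2^m+w$ we get
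\[ \|q\theta-\eta_q\|\le\frac{2^{-i}}{L}+w|\theta-z|<\frac{2^{-i}+2^{-L}}{L}<\psi(q). \]
Different values of $L$ give different $q$, so there are infinitely many solutions.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t:appl}]
In each case we define $\psi$ in terms of a small constant $c'>0$, and then set $\psi(q)=0$ for all $q$ below a threshold $q_0$. The threshold is chosen after $c'$, so large that $\psi\le1/2$ and that $q/\psi(q)\le q^3$ whenever $\psi(q)>0$. This is possible for each of the three functions below. By \eqref{e:cluster} we then have $q<2^k\le q^3$ for $q\in Q_k$, and in particular
\begin{equation}\label{e:logq}
\log q\ge k/5\quad\text{for all }q\in Q_k.
\end{equation}
We shall show that $\sigma_k\le Cc'/\sqrt k$ with $C$ independent of $c'$. For small $c'$, the conclusion then follows from Theorem \ref{t:main}. Only nonempty clusters need to be considered.

\medskip

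(i) Let $\psi(a_n)=c'/(n\sqrt{\log a_n})$, and let $\psi$ vanish off the sequence. Let $a_m$ be the least element of $Q_k$. If $a_n\in Q_k$, then
\[ \frac nm\le\frac{\psi(a_m)/a_m}{\psi(a_n)/a_n}<2. \]
So $Q_k$ has at most $m$ elements. By \eqref{e:logq},
\[ \sigma_k\le m\,\psi(a_m)=\frac{c'}{\sqrt{\log a_m}}\le\frac{3c'}{\sqrt k}. \]

\medskip

For the other two parts, fix $b>0$ with $\|q\alpha\|\ge b/q$ for all $q\in\N$. The points $q\alpha$ with $0\le q\le x$ are $b/x$-separated modulo one, and one of them is $0$. Hence for $\rho>0$,
\begin{equation}\label{e:count}
\begin{aligned}
\#\{1\le q\le x\colon\|q\alpha\|\le\rho\}&\le2\rho x/b,\\
\#\{1\le q\le x\colon\|q\alpha-\zeta\|\le\rho\}&\le1+2\rho x/b.
\end{aligned}
\end{equation}

\medskip

(ii) Let $\psi(q)=c'/\bigl(q(\log q)^{3/2}\|q\alpha\|\bigr)$. If $q\in Q_k\cap[2^i,2^{i+1})$, then $0\le i<k$, and \eqref{e:cluster} and \eqref{e:logq} give
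\[ \|q\alpha\|<\frac{c'2^{k+1}}{q^2(\log q)^{3/2}}\le23c'\,2^{k-2i}k^{-3/2}. \]
By \eqref{e:count} there are at most $92c'b^{-1}2^{k-i}k^{-3/2}$ such $q$. Each has $\psi(q)\le2^{i+1-k}$. Summing over the $k$ values of $i$ yields $\sigma_k\le184c'/(b\sqrt k)$.

\medskip

(iii) Write $\varphi(q)=q\sqrt{\log q}$. Let $\psi(q)=c'\varphi(q)^{-v}$ if $\|q\alpha-\zeta\|<\varphi(q)^{-u}$, and $\psi(q)=0$ otherwise. Let $x$ be the least element of $Q_k$. As in (i), $Q_k\subset[x,2x)$. Since $u<1$, for large $q_0$ the second bound in \eqref{e:count} gives $\#Q_k\le5x\varphi(x)^{-u}/b$. Therefore
\[ \sigma_k\le\frac{5c'x}{b\,\varphi(x)}=\frac{5c'}{b\sqrt{\log x}}\le\frac{12c'}{b\sqrt k}. \]
If $q\ge q_0$ and $\|q\theta-\eta_q\|\ge\psi(q)$, then the maximum in (iii) is at least $\min\{1,c'\}$.
\end{proof}

\section{The proof of Theorem \ref{t:furst}}\label{S-4}

The clusters in this section are much heavier than $1/\sqrt k$, so the sets $E_h$ may be too small for a mean square over $[0,1]$ to be useful. We take the mean square over short intervals instead. This requires counting approximate solutions of $aq=a'q'$, which we do by the standard device of raising a Dirichlet polynomial to a high power.

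\begin{lem}\label{l:near}
Let $H,M\ge1$, $r\in\N$ and $T\ge2H^r$. Let $Q$ be a set of at most $M$ positive numbers such that $|\log(q/q')|\ge2/T$ for distinct $q,q'\in Q$. Then the number $N$ of quadruples $(a,a',q,q')$ with integers $1\le a,a'\le H$, with $q,q'\in Q$ and with
\[ \Bigl|\log\frac{aq}{a'q'}\Bigr|\le\frac1T \]
satisfies
\[ N\le2HM^{1+1/r}(1+\log H)^r. \]
\end{lem}

\begin{proof}
Let $\nu$ be the probability measure on $\R$, given by a Fej\'er kernel, for which
\[ \int e^{i\xi t}\,d\nu(t)=\max\{0,1-T|\xi|/2\}. \]
Put $D(t)=\sum_{a\le H}a^{it}$ and $P(t)=\sum_{q\in Q}q^{it}$. Expanding the squares shows that
\[ N\le2\int|D|^2|P|^2\,d\nu\qquad\text{and}\qquad\int|P|^2\,d\nu=\#Q\le M. \]

The logarithms of distinct positive integers not exceeding $H^r$ differ by at least $H^{-r}\ge2/T$. Hence $\int|D|^{2r}\,d\nu$ is the number of solutions of $a_1\cdots a_r=b_1\cdots b_r$ in positive integers not exceeding $H$. For each solution there is an $r\times r$ matrix of positive integers with row products $a_1,\dots,a_r$ and column products $b_1,\dots,b_r$, as one sees by treating each prime separately. There are at most $H(1+\log H)^{r-1}$ rows with product at most $H$. So
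\[ \int|D|^{2r}\,d\nu\le H^r(1+\log H)^{r^2}. \]

By H\"older's inequality and the bound $|P|\le M$,
\begin{align*}
\int|D|^2|P|^2\,d\nu&\le\Bigl(\int|D|^{2r}|P|^2\,d\nu\Bigr)^{1/r}\Bigl(\int|P|^2\,d\nu\Bigr)^{1-1/r}\\
&\le M^{2/r}H(1+\log H)^r\,M^{1-1/r}.\qedhere
\end{align*}
\end{proof}

The separation hypothesis will come from a theorem of Tijdeman \cite{Tij73}, which rests on Baker's theory of linear forms in logarithms. For $\Sigma$ as in Theorem \ref{t:furst}, it provides a constant $\kappa>0$ such that
\begin{equation}\label{e:tij}
q'-q>\frac{q}{(\log q)^{\kappa}}\quad\text{for all }q,q'\in\Sigma\text{ with }3\le q<q'.
\end{equation}

\begin{proof}[Proof of Theorem \ref{t:furst}]
For $k\ge1$ set
\[ M_k=k^{d-1},\qquad\lambda_k=\bigl(\log(M_k+2)\bigr)^{1/3},\qquad\varepsilon_k=\frac1{40\lambda_k^2},\qquad\delta_k=\frac{\varepsilon_k}{2048M_k}. \]
Let $k_0$ be a large integer depending only on $\Sigma$. Define $Q_k=\varnothing$ for $k<k_0$, and
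\[ Q_k=\Sigma\cap\bigl(\delta_k2^{k-1},\ \delta_k2^k\bigr]\quad\text{for }k\ge k_0. \]
An element of $Q_k$ is determined by the exponents of $d-1$ of the primes, and each exponent lies in $\{0,\dots,k-1\}$. Thus
\begin{equation}\label{e:tau}
\#Q_k\le M_k\qquad\text{and}\qquad\tau_k\le\delta_kM_k=\varepsilon_k/2048.
\end{equation}

We first check that every $\theta\in X$ satisfies the inequality in the theorem. Given a large $q\in\Sigma$, let $k\ge k_0$ be least with $q\le\delta_k2^k$. Then $q>\delta_{k-1}2^{k-1}\ge\delta_k2^{k-1}$. So $q\in Q_k$ and $k\le2\log q$, and
\[ \|q\theta-\eta_q\|\ge q2^{-k}\ge\frac{\delta_k}{2}\ge\frac{c_d}{(\log q)^{d-1}(\log\log q)^{2/3}} \]
for some $c_d>0$. By Lemma \ref{l:nested}, it remains to verify \eqref{e:goal}. This is trivial for $k<k_0$, since $B_k$ is then empty.

\medskip

Fix $k\ge k_0$ and an admissible chain $E_0\supset\dots\supset E_{k-1}$. We drop the index $k$ from $M_k$, $\lambda_k$ and $\delta_k$, and put
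\begin{gather*}
r=\lceil\lambda\rceil,\qquad J=\lceil6\lambda^2\rceil,\qquad W=\lceil4\lambda^4\rceil,\\
h=k-J,\qquad H=2^{1-J}/\delta,\qquad T=\delta\,2^{W-1}.
\end{gather*}
Note that $2^W\ge M^{4\lambda\log2}$ and $4\log2>2$. If $k_0$ is large enough, then the following hold.
\begin{enumerate}[(a)]
\item $J\le W\le k/2$, and $\varepsilon_i\le2\varepsilon_k$ for $k-W<i\le k$.
\item $1\le H\le M^2$ and $T\ge\max\{2H^r,\,4k^{\kappa}\}$.
\item $2^{23}(1+\log H)^r\le e^{\lambda^2}$.
\item Every element of $Q_k$ is at least $3$.
\end{enumerate}

By (a),
\[ \sum_{h<i<k}\varepsilon_i\le2J\varepsilon_k\le\frac12\qquad\text{and}\qquad\sum_{k-W<i\le h}\varepsilon_i\le2W\varepsilon_k\le\frac{\lambda^2}{4}. \]
So \eqref{e:retain} gives
\begin{equation}\label{e:Eh2}
2^{-\lambda^2}\Leb(E_{k-W})\le\Leb(E_h)\le2\Leb(E_{k-1}).
\end{equation}

Let $R$ be given by Lemma \ref{l:average}. Its terms have $0<|a|\le H$ and $|c_{a,q}|\le256\delta$. Let $I$ be a dyadic interval of generation $k-W$, with centre $z$. Expanding the square, we find that
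\[ \int_I|R|^2\le\int_\R K\Bigl(\frac{\theta-z}{\Leb(I)}\Bigr)|R(\theta)|^2\,d\theta\le16\,(256\delta)^2N'\,\Leb(I), \]
where $N'$ counts the quadruples with $0<|a|,|a'|\le H$, $q,q'\in Q_k$ and
\[ |aq-a'q'|\le2^{k-W}=\frac{\delta2^{k-1}}{T}. \]
Every element of $Q_k$ exceeds $\delta2^{k-1}$. Hence in such a quadruple $a$ and $a'$ have the same sign, and $|\log(aq/(a'q'))|\le1/T$.

By \eqref{e:tij}, (b) and (d), distinct $q,q'\in Q_k$ satisfy $|\log(q/q')|\ge k^{-\kappa}/2\ge2/T$. So Lemma \ref{l:near} applies, and
\[ N'\le4HM^{1+1/r}(1+\log H)^r. \]
Using $\delta M\le1$, $M^{1/r}\le e^{\lambda^2}$ and (c), we deduce that
\[ \int_I|R|^2\le2^{23-J}(\delta M)\,M^{1/r}(1+\log H)^r\,\Leb(I)\le2^{-J}e^{2\lambda^2}\Leb(I)\le2^{-3\lambda^2}\Leb(I). \]

Sum this over the intervals $I\subset E_{k-W}$. Since $E_h\subset E_{k-W}$, it follows from \eqref{e:Eh2} that
\[ \int_{E_h}|R|^2\le2^{-2\lambda^2}\Leb(E_h),\qquad\text{and so}\qquad\int_{E_h}|R|\le2^{-\lambda^2}\Leb(E_h). \]
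Lemma \ref{l:average} with $A=E_h$, together with \eqref{e:tau} and \eqref{e:Eh2}, now gives
\[ \Leb(E_{k-1}\cap B_k)\le\Bigl(\frac{\varepsilon_k}{8}+2^{-\lambda^2}\Bigr)\Leb(E_h)\le\Bigl(\frac{\varepsilon_k}{4}+2^{1-\lambda^2}\Bigr)\Leb(E_{k-1}). \]
For large $k_0$ we have $2^{1-\lambda^2}\le\varepsilon_k/4$. This proves \eqref{e:goal}, and with it the theorem.
\end{proof}

\begin{thebibliography}{99}

\bibitem{Bad13}
D. Badziahin, \emph{On multiplicatively badly approximable numbers}, Mathematika \textbf{59} (2013), 31--55.

\bibitem{BPV11}
D. Badziahin, A. Pollington and S. Velani, \emph{On a problem in simultaneous Diophantine approximation: Schmidt's conjecture}, Ann. of Math. (2) \textbf{174} (2011), 1837--1883.

\bibitem{BBMST22}
P. Balister, B. Bollob\'as, R. Morris, J. Sahasrabudhe and M. Tiba, \emph{On the Erd\H{o}s covering problem: the density of the uncovered set}, Invent. Math. \textbf{228} (2022), 377--414.

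\bibitem{BLMV09}
J. Bourgain, E. Lindenstrauss, P. Michel and A. Venkatesh, \emph{Some effective results for $\times a\times b$}, Ergodic Theory Dynam. Systems \textbf{29} (2009), 1705--1722.

\bibitem{BM11}
Y. Bugeaud and N. Moshchevitin, \emph{Badly approximable numbers and Littlewood-type problems}, Math. Proc. Cambridge Philos. Soc. \textbf{150} (2011), 215--226.

\bibitem{FLX24}
D.-J. Feng, C.-K. Lai and Y. Xiong, \emph{Erd\H{o}s similarity problem via bi-Lipschitz embedding}, Int. Math. Res. Not. IMRN (2024), no. 17, 12327--12342.

\bibitem{Fur67}
H. Furstenberg, \emph{Disjointness in ergodic theory, minimal sets, and a problem in Diophantine approximation}, Math. Systems Theory \textbf{1} (1967), 1--49.

\bibitem{Gal49}
I. S. G\'al, \emph{A theorem concerning Diophantine approximations}, Nieuw Arch. Wiskunde (2) \textbf{23} (1949), 13--38.

\bibitem{GM23}
D. Gayfulin and N. Moshchevitin, \emph{On Furstenberg's Diophantine result}, arXiv:2301.08212.

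\bibitem{Mos09}
N. G. Moshchevitin, \emph{On small fractional parts of polynomials}, J. Number Theory \textbf{129} (2009), 349--357.

\bibitem{Mos12}
N. G. Moshchevitin, \emph{On some open problems in Diophantine approximation}, arXiv:1202.4539.

\bibitem{PS10}
Y. Peres and W. Schlag, \emph{Two Erd\H{o}s problems on lacunary sequences: chromatic number and Diophantine approximation}, Bull. Lond. Math. Soc. \textbf{42} (2010), 295--300.

\bibitem{Sch77}
W. M. Schmidt, \emph{Small fractional parts of polynomials}, CBMS Regional Conference Series in Mathematics 32, Amer. Math. Soc., Providence, RI, 1977.

\bibitem{Sou08}
K. Soundararajan, \emph{Extreme values of zeta and $L$-functions}, Math. Ann. \textbf{342} (2008), 467--486.

\bibitem{Tij73}
R. Tijdeman, \emph{On integers with many small prime factors}, Compositio Math. \textbf{26} (1973), 319--330.

\bibitem{Zah95}
A. Zaharescu, \emph{Small values of $n^2\alpha\pmod 1$}, Invent. Math. \textbf{121} (1995), 379--388.

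\end{thebibliography}

\end{document}
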